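# A Multipass Electro-Optic Echo Memory Beyond the Cooperativity Limit for Rare Earth Doped Nanoparticles

Claude

*Autonomous unpublished manuscript*

## Abstract

Rare earth doped nanoparticles can store light by Stark echo modulation, but they absorb very weakly. In a cavity where the ratio of ion absorption to parasitic loss is $C$, optimized echo memories are limited to an efficiency $[C/(1+C)]^2$. Here, we show theoretically that this limit can be exceeded by rephasing the ions during writing and reading, with Stark pulses hiding the stored excitation whenever the medium is inverted. A sequence with $K$ passes stores frequency-multiplexed light with efficiency $[KC/(1+KC)]^2$, which tends to one for any $C$. With ideal pulses it adds no noise. We prove that no noise-free linear two-level memory does better with as many short pulses before and after the storage instant. For arbitrary pulse shapes, the required pulse area can be lowered asymptotically by at most a factor $\pi/2$. Dephasing is included in closed form. For $C=0.01$, 12 ns cycles and the coherence lifetime measured in Eu³⁺:Y₂O₃ nanoparticles, the model gives 24%, against 0.01% for a single pass.

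## Main text

Photon echoes store many optical modes in the inhomogeneous line of a rare earth doped solid. To avoid gain and spontaneous emission at the output, the ions are rephased twice and the intermediate echo is silenced [1,2]. The Stark Echo Modulation Memory (SEMM) does this with electric field pulses [3]. Fossati et al. used it to store classical pulses at two frequencies in 100 nm Eu³⁺:Y₂O₃ particles, and proposed a cavity to make it efficient [4]. Stark echo modulation has since been combined with spin storage [5], and impedance-matched cavities [6] have brought bulk and waveguide memories to 90% efficiency [7].

A cavity only helps, however, up to the point set by its own losses. Let $\Gamma$ be the rate at which the ions absorb cavity photons, $\kappa_i$ the parasitic loss rate and $C=\Gamma/\kappa_i$. Greggio et al. showed that absorption, rephasing and emission give at best

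$$\eta_1=\left(\frac{C}{1+C}\right)^2, \tag{1}$$

even with a time-dependent input coupler [8]. Reaching 90% then requires $C>18$. A nanoparticle contains few ions and adds scattering loss [9]. The particles of Ref. [4] have about 0.35 ions per MHz at line center, assuming a Lorentzian profile. With the cavity-induced decay rates of about 500 s⁻¹ observed for Eu³⁺ [10], $C$ is at most of order $10^{-4}$.

Here, we introduce a multipass form of SEMM whose efficiency is

$$\eta_K=\left(\frac{KC}{1+KC}\right)^2 , \tag{2}$$

where $K$ is a freely chosen number of passes. We also prove a matching upper bound. The work is theoretical, and reports no measurement or simulation. Derivations not given in the text are in the Supporting Information (SI).

Repeated refocusing goes back to Carr and Purcell [11]. The closest earlier proposal is that of Beaudoin, Blais and Coish [12], who transfer an intracavity photon to a spin ensemble during a train of $\pi$ pulses. They switch the coupling off during inversion. Their high-fidelity regime requires a pulse rate above the inhomogeneous width and a cavity loss below the collective coupling. The present protocol needs none of these three conditions and stores propagating multimode light. Its efficiency law and the bound over pulse sequences are, to our knowledge, new. We use the phase-graph picture of echoes [13], whose quantum version is developed in Ref. [14].

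We consider two-level ions with detunings $\Delta_j$, cavity couplings $g_j$ and Stark shifts $s_jE(t)$. The detunings are statistically independent of the other parameters. As in Refs. [8,14], the ensemble is treated as a continuum and its quantum fluctuations are linearized. An electric pulse of area $q=\int E\,dt$ multiplies the collective dipole by

$$\Phi(q)=\frac{\sum_j g_j^2e^{-is_jq}}{\sum_j g_j^2}.$$

In a centrosymmetric host, $\Phi$ is real. We only require an area for which $\Phi(q)=0$, the same condition that silences the echo in Ref. [4]. To analyze the protocol, we take ideal short $\pi$ pulses, and a cavity and an absorption line much broader than the signal.

One cycle of the sequence has four steps:

1. A window of duration $t_p$, during which light enters or leaves.
2. A Stark pulse of area $q$ and duration $t_s$.
3. Two $\pi$ pulses separated by $t_p+2t_s$.
4. A Stark pulse of area $-q$ and duration $t_s$.

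The cycle lasts $t_c=2t_p+4t_s$. Steps 2–4, which we call a rewind, return the phase of every ion to its value at the start of the window. While the medium is inverted, the cavity couples only to collective states orthogonal to those holding the signal. The next window therefore addresses the same collective states as the previous one, and the absorbed amplitudes add coherently.

Writing uses $K$ windows and reading uses $K$ more, for a total of $4K-2$ optical pulses. The middle rewind can be lengthened at will, which gives on-demand retrieval. The case $K=1$ is SEMM.

In each window the cavity acts as a beam splitter between the light and the ions (SI, S2). For an input coupling rate $\kappa_e=x\kappa_i$, light and ions exchange an amplitude $\theta$, and an excitation already stored is retained with amplitude $r$:

$$\theta=\frac{2\sqrt{xC}}{1+x+C},\qquad r=\frac{1+x-C}{1+x+C}. \tag{3}$$

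In write window $k$ we choose $x_k=1+(2k-1)C$, which gives

$$\theta_k=\frac{\sqrt{x_kC}}{1+kC},\qquad r_k=\frac{1+(k-1)C}{1+kC}.$$

The retention factors telescope. The contribution of window $k$ to the final stored amplitude is

$$\theta_k\prod_{l=k+1}^{K}r_l=\frac{\sqrt{x_kC}}{1+KC}=\sqrt{\frac{KC}{1+KC}}\;w_k,\qquad w_k=\sqrt{\frac{x_k}{K(1+KC)}}. \tag{4}$$

Since $\sum_k w_k^2=1$, a photon with amplitude $w_k$ in window $k$ is stored with probability $KC/(1+KC)$. Reading uses the same couplings in reverse order, following the usual time-reversal argument [15]. It produces the same amplitudes in reverse order, and Eq. 2 follows. All other contributions to the output are vacuum fields, so no noise is added.

Equation 3 does not depend on the waveform inside the window. The $M$ orthogonal waveforms $e^{-2\pi i m t/t_p}$, $m=1,\dots,M$, are therefore stored in parallel with the same efficiency, provided that $2\pi M/t_p$ remains well within the cavity and absorption widths.

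The source does not have to emit a pulse train. Take $t_c=3t_p$ and a continuous photon in any of these frequency channels, with an envelope that is constant over each cycle. A switch cuts each cycle into three identical slices. Delays of $2t_p$, $t_p$ and $0$ align them, and a balanced three-port coupler combines them into one window. This conversion is ideally lossless, is the same for all channels, and is undone at the output by the reverse circuit.

We next ask whether another sequence could do better. We allow any optical drive, any Stark waveform, any line shape with peak absorption rate $\Gamma$, and any time-dependent linear optical circuit attached to the cavity. The ions start in the ground state and do not decohere. We impose two conditions:

- The memory is noise-free: a vacuum input gives no fluctuations above vacuum in the output mode.
- At some instant $t_h$ after the input, the output depends on the past only through the ions. This excludes storage in an optical delay line.

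Every such memory satisfies (SI, S3)

$$\eta\le\frac{K_wC}{1+K_wC}\,\frac{K_rC}{1+K_rC}, \tag{5}$$

where $K_w$ and $K_r$ refer to the drive before and after $t_h$. Each can be taken as

$$K_{w,r}=\begin{cases}\lfloor n/2\rfloor+1 & \text{for $n$ instantaneous pulses of any angles and phases,}\\[2pt] 1+A/4 & \text{for any drive of area } A=\int|\Omega|\,dt,\end{cases} \tag{6}$$

with $\Omega$ the Rabi frequency. The bound concerns two-level transitions, and does not cover Raman memories.

Placing $t_h$ between the two middle pulses of our sequence gives $n=2K-1$ on each side, so Eq. 2 attains Eq. 5 exactly. The area used on each side is $(2K-1)\pi$. Any drive that matches Eq. 2 with equal areas on the two sides needs at least $4(K-1)$. Shaped, chirped or continuous driving can thus save at most a factor $\pi/2$ at large $K$. We have not closed this gap.

In practice, the useful number of passes is set by the coherence lifetime $T_2$, and a fixed coupler is simpler than a tunable one. Let $\zeta=e^{-t_c/T_2}$ and $\xi=\coth(t_c/T_2)$. For long sequences the best fixed coupling is $x=\sqrt{1+2\xi C+C^2}$. With this value and an exponentially rising input (SI, S4),

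$$\eta=e^{-2t_0/T_2}\left\{\frac{(1+\xi)C}{1+\xi C+x}\left[1-(\zeta r)^{2K}\right]\right\}^2, \tag{7}$$

where $t_0$ is the delay between the last write window and the first read window. The efficiency is now governed by $CT_2/t_c$ instead of $C$. For very weak absorption and $t_c\ll T_2$, the gain over a single pass approaches $(T_2/2t_c)^2$.

As an illustration, take $T_2=5.7$ μs [4], $t_p=4$ ns, $t_s=1$ ns and $t_0=t_c=12$ ns. The limiting gain is then $6\times10^4$. For $C=0.01$ and $K=200$, Eq. 7 gives $x=3.24$ and $\eta=24\%$, about 2500 times the limit of Eq. 1. With the measured Stark coefficient of 49.5 kHz/(V/cm) [4], a field of about 9 kV/cm along $\langle111\rangle$ provides the required phases $\pm\pi/2$. This example assumes sub-nanosecond optical pulses and a value of $C$ well above that of present Eu³⁺ cavities.

The main cost of the protocol is the number of pulses. If independent errors leave a fraction $p<1/2$ of the ions excited, the output noise is at most $p/(1-2p)$ photons per mode (SI, S4). In the example, keeping this contribution near 0.01 requires errors of about $10^{-5}$ per pulse. For a field along $\langle111\rangle$, the Stark pulses also cancel the free induction decays and stimulated echoes that imperfect pulses would emit in the windows. We have not analyzed how coherent pulse errors accumulate in the population.

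We finally consider a single particle. The dark states that couple to the inverted medium are amplified by a factor $G$, which is at most $(1+KC)^4$ for the sequence of Eq. 4. They do not reach the output, but linearization requires $G$ to be small compared with $N_m$, the number of ions in a bandwidth $1/t_p$. In the example, $G\approx43$ before dephasing is counted, whereas one 100 nm particle has $N_m\approx90$. Low-noise operation therefore calls for more ions, or for switching the coupling off during the rewinds as in Ref. [12]. The second case can be solved for one photon without linearization (SI, S5). For modes adapted to the particle, the discreteness of its spectrum then changes $C$ by a relative amount of order $N_m^{-1/2}$. It also adds a reflection loss of order $1/N_m$, which does not grow with $K$.

In conclusion, the cooperativity limit of echo memories results from addressing each collective state of the ions only once during writing and once during reading. Stark-silenced rewinds remove this restriction and multiply the cooperativity by the number of passes. They preserve frequency multiplexing and on-demand retrieval, and the resulting efficiency is optimal for the number of pulses used. Weakly absorbing nanomaterials can thus compensate for a lack of absorption with coherence time and fast control.

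## Supporting Information

### S1. Linearized equations

Let $U_j(t)$ describe the evolution of ion $j$ under

$$H_j=\tfrac12(\Delta_j+s_jE)\sigma_z+\tfrac12\boldsymbol\Omega\cdot\boldsymbol\sigma .$$

The transverse drive $\boldsymbol\Omega$ is the total classical field, including any mean cavity field. It is independent of $\Delta_j$. Write

$$U_j\sigma_+U_j^\dagger=\psi_{+,j}\,\sigma_++\psi_{0,j}\,\sigma_z/\sqrt2+\psi_{-,j}\,\sigma_- .$$

The vector $\psi_j$ has unit norm and obeys

$$i\dot\psi=[(\Delta+sE)J_z+\boldsymbol\Omega\cdot\mathbf J]\psi, \tag{S1}$$

where $\mathbf J$ are spin-1 matrices with $J_z=\mathrm{diag}(1,0,-1)$.

In the interaction picture, let $b_j^\dagger$ be the Holstein–Primakoff boson that excites ion $j$ out of its classical trajectory. Let $a$ be the cavity fluctuation operator. The coupling $\sum_j g_j(a\sigma_{+,j}+\text{h.c.})$ becomes

$$H=\sum_j g_j\left[(\psi_{+,j}\,a^\dagger+\psi_{-,j}\,a)\,b_j+\text{h.c.}\right]. \tag{S2}$$

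The cavity also couples at rate $\kappa_i$ to an inaccessible vacuum field $\ell(t)$. We denote by $\mathcal J(\Delta)$ the density of $\sum_jg_j^2$ per unit detuning, and set $\Gamma=2\pi\max\mathcal J$.

### S2. The multipass sequence

Let $y(t)=\pm1$ change sign at each $\pi$ pulse, starting from $+1$. Define $\tau=\int y\,dt$ and $Q=\int yE\,dt$. The only nonzero component of $\psi_j$ is $e^{-i(\Delta_j\tau+s_jQ)}$. It is $\psi_+$ when $y=1$ and $\psi_-$ when $y=-1$. Define

$$B(\tau,Q)=-i\,\Gamma^{-1/2}\sum_jg_je^{-i(\Delta_j\tau+s_jQ)}b_j .$$

For a flat line,

$$[B(\tau,Q),B^\dagger(\tau',Q')]=\delta(\tau-\tau')\,\Phi(Q-Q'). \tag{S3}$$

At each instant, Eq. S2 involves the ions only through $B(\tau(t),Q(t))$ and its adjoint. The four steps follow this path:

| Step | $\tau$ | $Q$ |
|---|---|---|
| 1 | $0\to t_p$ | $0$ |
| 2 | $t_p\to t_p+t_s$ | $0\to q$ |
| 3 | $t_p+t_s\to-t_s$ | $q$ |
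| 4 | $-t_s\to0$ | $q\to0$ |

The signal modes are $B(\tau,0)$ with $0<\tau<t_p$. They commute with $H$ in steps 2 and 4 because $\tau(t)$ lies outside this interval. They commute with $H$ in step 3 because $\Phi(q)=0$. Hence they are exactly conserved during a rewind. The same holds if equal extra delays are inserted just before the first $\pi$ pulse and between the two pulses.

During a window, Eqs. S2 and S3 give $\partial_tB(\tau',0)=-\sqrt\Gamma\,\delta(\tau'-\tau(t))\,a$. Each mode changes from $B_{\rm in}$ to $B_{\rm out}=B_{\rm in}-\sqrt\Gamma a$ as it is crossed. The cavity sees the mean of these two values, so that

$$\dot a=-\tfrac12(\kappa_e+\kappa_i+\Gamma)a+\sqrt\Gamma B_{\rm in}+\sqrt{\kappa_e}\,a_{\rm in}+\sqrt{\kappa_i}\,\ell ,$$

with $a_{\rm out}=a_{\rm in}-\sqrt{\kappa_e}\,a$. For a broad cavity, $a$ follows its inputs and keeps no memory of the rewind. Setting $\dot a=0$ yields

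$$B_{\rm out}=rB_{\rm in}-\theta a_{\rm in}+(\cdots)\ell,\qquad a_{\rm out}=-\theta B_{\rm in}+(\cdots)a_{\rm in}+(\cdots)\ell ,$$

with the coefficients of Eq. 3. These relations contain no creation operators and hold separately for each $\tau$. Iterating them gives Eqs. 4 and 2.

In step 3 the ions amplify, and the sign of $\Gamma$ in the cavity damping is reversed. The dark modes $B(\tau,q)$ then have amplitude gain $1/r$. There is no lasing, since $r>0$ for all couplings used. If the coupler keeps the value it had in the preceding window, the total intensity gain is

$$G\le\prod_{k=1}^K r_k^{-4}=(1+KC)^4 .$$

For a fixed coupler, $G=r^{-2(2K-1)}$.

### S3. Upper bound

We first bound how often a drive can bring an excitation back into contact with the cavity. Consider a time interval on which $\psi(\Delta,t)$ solves Eq. S1 with unit norm. We claim that for every square-integrable $\alpha(t)$,

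$$\int\frac{d\Delta}{2\pi}\left|\int\alpha(t)\,\psi_+(\Delta,t)\,dt\right|^2\le K\int|\alpha|^2dt, \tag{S4}$$

with $K$ given by Eq. 6.

Take a compactly supported $h(\Delta)$ with unit $L^2$ norm, and set

$$\Psi(z,t)=\frac1{\sqrt{2\pi}}\int h(\Delta)\,\psi(\Delta,t)\,e^{i\Delta z}\,d\Delta .$$

Such functions $h$ are dense among those of unit norm. By duality, Eq. S4 is therefore equivalent to $\int|\Psi_+(0,t)|^2dt\le K$ for all of them. The field $\Psi$ is smooth in $z$, has unit norm, and satisfies

$$\partial_t\Psi+J_z\,\partial_z\Psi=-i(sEJ_z+\boldsymbol\Omega\cdot\mathbf J)\Psi .$$

*Instantaneous pulses.* Between pulses, $|\Psi_+|^2$ moves toward positive $z$ at unit speed. A pulse leaves $|\Psi(z)|^2$ unchanged at every $z$. Consider the two free intervals adjacent to a pulse at $t_*$. The flux through $z=0$ during the first is at most $\int_{z>0}|\Psi(z,t_*)|^2dz$. During the second it is at most $\int_{z<0}|\Psi(z,t_*)|^2dz$. Together they contribute at most 1, and an unpaired interval also contributes at most 1. Grouping the $n+1$ intervals in pairs gives $K=\lfloor n/2\rfloor+1$.

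*Arbitrary drive.* We use a positive commutator argument in the manner of Kato [16]. The quantity

$$F(t)=\int\mathrm{sgn}(z)\,\Psi^\dagger(J_z+1)\Psi\,dz$$

lies in $[-2,2]$. Since $J_z(J_z+1)=\mathrm{diag}(2,0,0)$, integration by parts gives

$$\dot F=4|\Psi_+(0,t)|^2+\int\mathrm{sgn}(z)\,\Psi^\dagger\, i[\boldsymbol\Omega\cdot\mathbf J,J_z]\,\Psi\,dz .$$

The commutator has norm $|\Omega|$. Integrating over time gives $4\int|\Psi_+(0,t)|^2dt\le4+A$, which completes the proof of Eq. S4. If the drive strength varies between ions, $A$ is the largest area.

*Efficiency.* Let $a_f$ be the normalized output mode, completed at time $T$. At any earlier time, linearity allows us to write

$$a_f=\alpha(t)a+\tilde\alpha(t)a^\dagger+\sum_j\left[\beta_j(t)b_j+\tilde\beta_j(t)b_j^\dagger\right]+\cdots .$$

The dots stand for circuit modes at time $t$ and for fields entering after $t$. Constant displacements are dropped.

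In the complete expansion of $a_f$ over initial and incoming modes, the coefficients of $\ell(t)$ and $\ell^\dagger(t)$ are $\sqrt{\kappa_i}\,\alpha(t)$ and $\sqrt{\kappa_i}\,\tilde\alpha(t)$. A noise-free output contains no creation operators in this expansion, so $\tilde\alpha=0$. The operator $a_f$ does not depend on $t$, and Eq. S2 then gives

$$\dot\beta_j=ig_j\,\alpha\,\psi_{+,j},\qquad\beta_j(T)=0 .$$

Define $L_w=\kappa_i\int_0^{t_h}|\alpha|^2dt$ and $L_r=\kappa_i\int_{t_h}^T|\alpha|^2dt$. Apply Eq. S4 to each class of ions with a given coupling and Stark coefficient. Summing over classes with $2\pi\mathcal J\le\Gamma$ gives

$$\|\beta(t_h)-\beta(0)\|^2\le K_wCL_w,\qquad\|\beta(t_h)\|^2\le K_rCL_r. \tag{S5}$$

By assumption, at $t_h$ the operator $a_f$ is the sum of an ionic part and of fields entering later. The commutator of the ionic part with its adjoint is

$$c=\|\beta(t_h)\|^2-\|\tilde\beta(t_h)\|^2\le\|\beta(t_h)\|^2 .$$

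The later fields appear only through annihilation operators, so $[a_f,a_f^\dagger]=1$ implies $c\le1-L_r$. Equation S5 gives $c\le K_rCL_r$. Together these yield

$$c\le\frac{K_rC}{1+K_rC}. \tag{S6}$$

Now expand the ionic part over the initial modes and the fields entering before $t_h$. It again contains only annihilation operators. Among them is the signal, with weight $\eta$, so

$$c\ge\eta+L_w+\|\beta(0)\|^2 .$$

Equation S5 and the Cauchy–Schwarz inequality then give

$$c\le\left(\|\beta(0)\|+\sqrt{K_wCL_w}\right)^2\le(1+K_wC)\left(\|\beta(0)\|^2+L_w\right)\le(1+K_wC)(c-\eta).$$

Hence $\eta\le c\,K_wC/(1+K_wC)$. Combined with Eq. S6, this proves Eq. 5.

### S4. Dephasing and pulse errors

Independent dephasing multiplies each signal mode by $\zeta$ per cycle. With a fixed coupler, window $k$ contributes an amplitude $\theta(\zeta r)^{K-k}$. The matched input is thus stored with probability

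$$\frac{\theta^2\,[1-(\zeta r)^{2K}]}{1-\zeta^2r^2}.$$

Using $\xi=(1+\zeta^2)/(1-\zeta^2)$ and Eq. 3,

$$\frac{\theta^2}{1-\zeta^2r^2}=\frac{2(1+\xi)\,xC}{x^2+2x(1+\xi C)+1+2\xi C+C^2}.$$

This is largest at $x^2=1+2\xi C+C^2$, where it equals $(1+\xi)C/(1+\xi C+x)$. Reading gives the same factor, and the delay $t_0$ gives $e^{-2t_0/T_2}$. This is Eq. 7.

Now let each ion undergo, in every rewind, the same independent error, invariant under rotations about the population axis. Examples are decay, dephasing and flips about a random transverse axis. Normalize $B$ by the square root of the population difference. Uncorrelated ions with excited fraction $p$ then hold $\nu=p/(1-2p)$ excitations per mode.

An error that raises $\nu$ to $\nu'$ multiplies the signal modes by a constant $\mu$. It also adds noise $\nu'-|\mu|^2\nu$ to each of them, because uncorrelated ions remain uncorrelated. Let $\mathcal N$ be the matrix of normally ordered second moments of the signal modes and of the light already emitted, for vacuum input. If $\mathcal N\le\nu\mathbb 1$ before the error, it follows that $\mathcal N\le\nu'\mathbb 1$ afterwards. The windows only mix these modes passively with vacuum, which preserves the inequality. By induction, every output mode contains at most $p/(1-2p)$ noise photons, with $p$ the final excited fraction.

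Finally, consider arbitrary coherent pulse errors, and neglect the field radiated during the Stark pulses. All optical pulses are applied at the same accumulated Stark area $q$, and the initial state is invariant under Stark rotations. Two ions related by inversion therefore follow the same trajectory, except for phases $e^{\pm isq}$ in the windows. For a field along $\langle111\rangle$, all $C_2$ sites have the same $|s|$ and $|s|q=\pi/2$. The mean dipoles then cancel in pairs, to all orders in the pulse errors.

### S5. Finite number of ions and finite cavity bandwidth

Suppose that the ions are decoupled from the cavity between windows, and that the pulses are ideal. For one photon, the amplitudes obey exactly

$$\dot c_j=-ig_je^{i\Delta_j\tau}a,\qquad \dot a=-\tfrac12(\kappa_e+\kappa_i)a-i\sum_jg_je^{-i\Delta_j\tau}c_j+\sqrt{\kappa_e}\,u ,$$

where $u$ is the input field. Choose a normalized waveform $f$ that vanishes at both ends of the window and satisfies $f(t_p-\tau)=f^*(\tau)$. An example is

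$$f(\tau)=\sqrt{2/t_p}\,\sin(\pi\tau/t_p)\,e^{-i\omega(\tau-t_p/2)}.$$

We impose $a=f(\tau)$ in every write window. The final amplitudes are $c_j=-iKg_j\hat f(\Delta_j)$, where $\hat f(\Delta)=\int fe^{i\Delta\tau}d\tau$. Their squared norm is $K^2\lambda$, with $\lambda=\sum_jg_j^2|\hat f(\Delta_j)|^2$. In window $k$, the ions contribute $-\chi_k$ to $\dot a$, where

$$\chi_k(\tau)=\sum_jg_j^2\int_0^{t_p}\left(k-1+\mathbb 1_{\tau'<\tau}\right)f(\tau')\,e^{-i\Delta_j(\tau-\tau')}d\tau' .$$

With $\kappa_{e,k}=x_k\kappa_i$, the required input is

$$u_k=\sqrt{\kappa_{e,k}}\,f+e_k,\qquad e_k=\frac{f'+\chi_k-(k-\frac12)\Gamma f}{\sqrt{\kappa_{e,k}}},$$

and $e_k$ is the reflected field. Energy conservation gives $\|u\|^2=K^2\lambda+K\kappa_i+R$, with $R=\sum_k\|e_k\|^2$.

For reading, let $v$ be $u$ reversed in time, and set

$$\alpha=f^*(\tau)\ \text{in each window},\qquad \beta_j(t)=-ig_j\int_t^T\alpha\, e^{-i\Delta_j\tau}dt' ,$$

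where the integral runs over the remaining read windows. Differentiation shows that $\alpha a+\sum_j\beta_jc_j-\int^tv\,a_{\rm out}\,dt'$ is constant. At the start of reading it equals $-K^2\lambda$. Hence $|\int v\,a_{\rm out}\,dt|=K^2\lambda$, and the efficiency between the normalized modes is

$$\eta=\left(\frac{K\lambda/\kappa_i}{1+K\lambda/\kappa_i+R/(K\kappa_i)}\right)^2. \tag{S7}$$

This holds for every set of ion frequencies.

For equal couplings $g$ and a flat Poisson spectrum, $N_m=\Gamma/(g^2t_p)$. The mean and variance formulas for Poisson sums, with Parseval's identity and $|\hat f|^2\le t_p$, give

$$\langle\lambda\rangle=\Gamma,\qquad \mathrm{Var}\,\lambda\le\frac{\Gamma^2}{N_m},\qquad\langle\chi_k\rangle=(k-\tfrac12)\Gamma f,\qquad\int_0^{t_p}\mathrm{Var}\,\chi_k\,d\tau\le\frac{k^2\Gamma^2}{N_m}.$$

Since $\kappa_{e,k}\ge\kappa_i$ and $\kappa_{e,k}\ge k\Gamma$,

$$\left\langle\frac{R}{K\kappa_i}\right\rangle\le\frac{\|f'\|^2}{\kappa_i^2}+\frac{KC}{N_m}.$$

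The first term is the cost of a finite cavity bandwidth. The second, relative to $1+KC$, is below $1/N_m$ for every $K$. Equation S7 reduces to Eq. 2 when $\|f'\|\ll\kappa_i$ and $N_m\gg1$.
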